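\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Sb}{\mathscr{S}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\tch}{\widetilde{\operatorname{ch}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
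\DeclareMathOperator{\Irrep}{Irrep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{On the multiplicity formula for induction functors on Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Deshpande proved a multiplicity formula for the induction functor to the center of a bimodule category over a multifusion category, as a truncated model of Lusztig's formulas for character sheaves. We prove the untruncated formula, for Soergel bimodules of an arbitrary finite Coxeter group $W$. Let $F$ be a linear automorphism of the reflection representation which normalizes the set of simple reflections. We classify the indecomposable objects in the $F$-twisted trace of the category of Soergel bimodules by the centers of bimodule categories attached to two-sided cells. We then show that their graded multiplicities in the induced objects are given by Deshpande's formula, with Hecke algebra characters in place of characters of fusion rings, if and only if the twisted Poincar\'e polynomial of $W$ does not vanish at $F$. This includes the analogues of unipotent character sheaves and of unipotent representations for all non-crystallographic types.
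\end{abstract}

\section{Introduction}
We begin with the geometric model. Let $G$ be a connected reductive group with Weyl group $W$ and flag variety $\mathcal B$. Lusztig's induction functor takes the simple perverse sheaf on $\mathcal B\times\mathcal B$ indexed by $w\in W$ to a complex $R_w$ on $G$, whose summands are shifts of unipotent character sheaves. Twisting by a diagram automorphism leads to disconnected groups, and twisting by a Frobenius map leads to unipotent representations. Lusztig's multiplicity formulas \cite{L0,L1} express the graded multiplicity of a given summand of $R_w$ as a combination of Hecke algebra characters. The coefficients are constants, and the characters belong to a single two-sided cell $c$.

Deshpande \cite{De} proved a formula of this shape for a multifusion category with an invertible bimodule category. This models the truncated constructions of \cite{L2}, which see only the extreme coefficient of the graded multiplicity, and only for $w\in c$. He pointed to Soergel bimodules as the setting closer to Lusztig's, and left that case for future work.

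In this paper we treat that case for all finite Coxeter groups. The target of the induction functor is the trace $\U$ of the category of Soergel bimodules, twisted by a linear map $F$. The case $F=1$ corresponds to character sheaves, and the case $F=q\sigma$, with $\sigma$ a diagram automorphism, to finite groups of Lie type. We classify the indecomposable objects of $\U$ for every $F$, and we determine exactly those $F$ for which the multiplicity formula holds.

Let us describe the closest earlier work. For Weyl groups, traces and centers of Hecke categories are related to character sheaves in \cite{BN,BFO,HL}, and the derived trace of Soergel bimodules in type $A$ is computed in \cite{GHW}. Reeves \cite{Re} identifies the trace of Frobenius, for split groups, with the trace of the asymptotic category. He uses the semisimplicity of the category of representations of $G(\mathbb F_q)$, and raises the extension to other Coxeter groups in \cite[\S1.3.4]{Re}. Eteve \cite{Et} attaches to a root datum a twisted trace with a generic parameter $t$, and deduces its semisimplicity over $\mathbb Q(t)$ by deformation from $G(\mathbb F_q)$. For non-crystallographic $W$ there is no such group. There the truncated categories have been studied in \cite{EW2,RT}, and they are known to control the simple transitive 2-representations of Soergel bimodules \cite{MMMTZ}. To our knowledge, neither the classification in the untruncated trace nor the multiplicity formula was known for all finite Coxeter groups. Our proofs use no reductive group. They rest on the Hodge theory of Elias and Williamson \cite{EW1,EW2}.

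\section{Preliminaries and main results}
All categories are $\CC$-linear unless stated otherwise. For a semisimple category $\M$, we write $\OO_\M$ for its set of simple objects and $K(\M)$ for its complexified Grothendieck group.

\subsection{The multiplicity formula for multifusion categories}
Let $\C$ be a multifusion category and $\M$ a finite semisimple $\C$-bimodule category. The center $\Z_\C(\M)$ and the algebra $K(\C)$ are semisimple \cite{ENO}. Let $\zeta:\Z_\C(\M)\to\M$ be the forgetful functor. We give $K(\M)$ the Hermitian form for which $\OO_\M$ is orthonormal, and $K(\M)^*$ the dual form. For $E\in\Irrep K(\C)$, let $f_E$ be its formal codegree (Schur element). Choose a basis $\Pi_E$ of the space of bimodule maps $K(\M)\to\End E$ such that the functionals $\tr\gamma$, $\gamma\in\Pi_E$, are orthogonal of square norm $f_E\dim E$.

\begin{thm}[{\cite[Thm.~2.16]{De} for invertible $\M$}]\label{t:de}
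For $A\in\Z_\C(\M)$, each $\gamma(\zeta A)$ is a scalar, and for $M\in\OO_\M$ we have
\[
[M:\zeta A]=\sum_E\sum_{\gamma\in\Pi_E}\frac{\overline{\gamma(\zeta A)}\,\tr\gamma(M)}{f_E}.
\]
\end{thm}
\begin{proof}
We recall Deshpande's argument, which in this form does not need invertibility. The $\tr\gamma$ form a basis of the functionals $\lambda$ with $\lambda(xm)=\lambda(mx)$. It is orthogonal, because the central idempotents of $K(\C)$ are self-adjoint. Since $[\zeta A]$ commutes with $K(\C)$, the operator $\gamma(\zeta A)$ is a scalar and $M\mapsto[M:\zeta A]$ is such a functional. Its inner product with $\tr\gamma$ is $\dim E\cdot\overline{\gamma(\zeta A)}$.
\end{proof}

\subsection{Soergel bimodules and their twists}
Let $(W,S)$ be a finite Coxeter system with longest element $w_0$. Let $V$ be its complexified geometric representation, with basis of simple roots $\alpha_s$. Put $\h=V^*$ and $R=\operatorname{Sym}V$, with $V$ in degree $2$. Let $\Sb$ be the category of Soergel bimodules \cite{So,EW1}, with self-dual indecomposable objects $B_w$. We write $XY=X\otimes_RY$ and $X(n)^i=X^{n+i}$, and $\Hom$ denotes the graded space of morphisms of all degrees. Each $X$ has a two-sided dual $X^*$, and $B_w^*=B_{w^{-1}}$. There is also a contravariant monoidal duality $\DD$ with $\DD B_w=B_w$.

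The split Grothendieck ring $H$ of $\Sb$ is the Hecke algebra, where $v[X]=[X(-1)]$. The classes $b_w=[B_w]$ form the Kazhdan--Lusztig basis, and we write $b_xb_y=\sum_zh_{x,y,z}b_z$. The $h_{x,y,z}$ are invariant under $v\mapsto v^{-1}$. The graded rank of the free $R$-module $\Hom(X,Y)$ defines a sesquilinear form $(\cdot,\cdot)$ on $H$. The space $\Hom(B_x,B_y)$ vanishes in negative degrees and has dimension $\delta_{x,y}$ in degree $0$. We put $\dim_vN=\sum_i\dim N^i\,v^i$.

Fix $F\in GL(V)$ with $FSF^{-1}=S$. Then $F\alpha_s=q_s\alpha_{\sigma(s)}$, where $\sigma$ is a diagram automorphism and $q_s\in\CC^\times$ is constant on the connected components of $S$. We let $\sigma$ act on $V$ by permuting the simple roots. By transport of structure, $F$ is a monoidal autoequivalence of $\Sb$ which commutes with $\DD$, and $F(B_w)\cong B_{\sigma(w)}$. Set $q_w=q_{s_1}\cdots q_{s_n}$ for a reduced word $w=s_1\cdots s_n$, and
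\[
\wp(F)=\sum_{w\in W,\ \sigma(w)=w}q_w.
\]
In the Schubert basis one sees that $\wp(F)$ is the trace of $F$ on the coinvariant algebra $C=R/(R^W_+)$. Since $R$ is free over $R^W$, it follows that
\begin{equation}\label{e:molien}
\wp(F)\det(1-F\mid V)=\det\bigl(1-F\mid R^W_+/(R^W_+)^2\bigr).
\end{equation}
We call $F$ \emph{anisotropic} if no element of $WF$ has the eigenvalue $1$.

\subsection{The twisted trace and induction-restriction functors}\label{s:trace}
\begin{defn}
A \emph{trace functor} is a graded linear functor $T$ from $\Sb$ to graded vector spaces, together with degree $0$ isomorphisms $\beta_{X,Y}:T(XY)\to T(YF(X))$, natural in morphisms of all degrees, such that $\beta_{XX',Y}=\beta_{X',YF(X)}\beta_{X,X'Y}$.
\end{defn}
The universal functor with this structure is the functor $\chi:\Sb\to\U$ to the twisted horizontal trace (see \cite{BPW}), which we call \emph{induction}. Explicitly, $\U$ is the idempotent completion of the category with the objects of $\Sb$ and
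\begin{equation}\label{e:coend}
\Hom_\U(X,U)=\int^{Z\in\Sb}\Hom(ZX,UF(Z)).
\end{equation}
We write $[Z,f]$ for the class of $f:ZX\to UF(Z)$. Composition tensors the objects $Z$. Trace functors are the same as graded functors on $\U$, with $[Z,f]$ acting by
\begin{equation}\label{e:action}
T(X)\to T(Z^*ZX)\to T(Z^*UF(Z))\xrightarrow{\beta}T(UF(ZZ^*))\to T(U).
\end{equation}
They play the role of the center of the twisted bimodule category, and restriction is the functor which forgets $\beta$.

Equivalently, trace functors are graded modules over $\End_\U(\bigoplus_wB_w)$. This algebra is a finite module over $R^W$, which acts centrally. Hence $\U$ is Krull--Schmidt, and simple trace functors are finite dimensional and killed by $R^W_+$. Each simple $T$ has a projective cover $Q_T=\Hom_\U(P_T,-)$. The $P_T$ are the indecomposable objects of $\U$, and
\begin{equation}\label{e:decomp}
\chi(B_w)\cong\bigoplus_TP_T\otimes T(B_w),
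\end{equation}
where $T$ runs over the simple trace functors up to shift. The \emph{character} of a finite dimensional trace functor is the linear form $m_T:[X]\mapsto\dim_vT(X)$ on $H$. It satisfies $m_T(xy)=m_T(y\sigma(x))$. Since $\beta$ is invertible, $\DD$ induces an anti-equivalence of $\U$. Thus $T\mapsto(T\circ\DD)^*$ is a duality on finite dimensional trace functors.

\subsection{Cells and twisted characters}\label{s:cells}
We refer to \cite{L3} for the facts on cells used below. We order the two-sided cells so that $\{e\}$ is the smallest, and write $c(w)$ for the cell of $w$. Let $\Sb_{\geq c}$ and $\Sb_{>c}$ be the tensor ideals spanned by the shifts of the $B_w$ with $c(w)\geq c$ and $c(w)>c$ respectively.

Fix $c$, and let $a$ be the value of the $a$-function on $c$. In the quotient $\Sb/\Sb_{>c}$, let $\A_c$ consist of the direct sums of the unshifted $B_x$, $x\in c$, with morphisms of degree $0$. For $X,Y\in\A_c$ we have $XY\cong\bigoplus_{i=-a}^a\mathcal H^i(XY)(-i)$ in the quotient, with $\mathcal H^i(XY)\in\A_c$. Lusztig's truncated product is $X\star Y=\mathcal H^{-a}(XY)$. We will use the following results of Elias and Williamson.

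\begin{thm}[{\cite[Thm.~1.2 and \S5]{EW2}}]\label{t:ew}
(i) If $\rho\in V$ is dominant regular, then multiplication by $\rho^i$ between the factors of $B_xB_y$ induces an isomorphism from the perverse cohomology in degree $-i$ to that in degree $i$.\\
(ii) $(\A_c,\star)$ is a pivotal multifusion category.
\end{thm}

The unit of $\A_c$ is $\un=\bigoplus_{d\in\mathcal D_c}B_d$, where $\mathcal D_c$ is the set of Duflo involutions in $c$. The ring $K(\A_c)$ is the asymptotic ring $J_c$, with basis $j_z$, $z\in c$. Lusztig's homomorphism $\phi:H\to\bigoplus_cJ_c[v^{\pm1}]$ has components
\[
\phi_c(b_w)=\sum_{d\in\mathcal D_c,\ z\in c}h_{w,d,z}\,j_z.
\]
Its specializations have nilpotent kernel \cite[Ch.~18]{L3}, so it is an isomorphism wherever the Hecke algebra is semisimple. This is the case over $\CC(v)$, at $v=1$, and at all $v\in\CC^\times$ with $|v|\neq1$ \cite[Ch.~9]{GP}. Over $\CC(v)$, it identifies the span of $\Sb_{\geq c}$ with the sum of the blocks $c'\geq c$.

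Suppose that $\sigma(c)=c$. Then $F$ induces a monoidal autoequivalence of $\A_c$. Let $\M_c$ be $\A_c$ with the right action twisted by $F$. Thus $K(\M_c)=J_c\sigma\subset J_c\rtimes\langle\sigma\rangle$. Trace functors on $\A_c$ are defined as above, without gradings. By Theorem~\ref{t:ew}(ii), a trace structure on $\Hom(M,-)$ amounts to a coherent family of isomorphisms $X\star M\cong M\star F(X)$. Hence these trace functors form a semisimple category, with simple objects $\tau_A=\Hom(\zeta A,-)$ for $A$ simple in $\Z_{\A_c}(\M_c)$. We put $n_{A,z}=[B_z:\zeta A]=\dim\tau_A(B_z)$.

For each $\sigma$-stable $E\in\Irrep J_c$, fix an extension $\widetilde E$ to $J_c\rtimes\langle\sigma\rangle$. We write $E\vdash c$ for such $E$, and define
\[
\tch_E(j)=\tr(j\sigma,\widetilde E)\quad(j\in J_c),\qquad
\theta_E=\tch_E\circ\phi_c:H\to\CC[v^{\pm1}].
\]
The $\theta_E$ are the twisted characters of the Hecke algebra. Over $\CC(v)$, and at each of the specializations above, they form a basis of the linear forms with $m(xy)=m(y\sigma(x))$. The polynomial $\theta_E(b_w)$ is invariant under $v\mapsto v^{-1}$ and has degrees in $[-a,a]$. For $z\in c$, the coefficient of $v^{-a}$ in $\theta_E(b_z)$ is $\tch_E(j_z)$.

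Let $\widetilde\rho_E(A)$ be the scalar by which $[\zeta A]\sigma$ acts on $\widetilde E$. By the Schur relations we may take $\Pi_E$ to consist of the action map of $J_c\sigma$ on $\widetilde E$. So Theorem~\ref{t:de} reads
\begin{equation}\label{e:de}
n_{A,z}=\sum_{E\vdash c}\frac{\overline{\widetilde\rho_E(A)}\,\tch_E(j_z)}{f_E}\qquad(z\in c).
\end{equation}

\subsection{Main results}
Let $\OO_F$ be the disjoint union, over the $\sigma$-stable cells $c$, of the sets of simple objects of $\Z_{\A_c}(\M_c)$. We write $c(A)$ for the cell of $A\in\OO_F$.

\begin{thm}\label{t:class}
For every $W$ and $F$, there is a canonical bijection $A\mapsto P_A$ from $\OO_F$ to the set of indecomposable objects of $\U$ up to shift. The shift can be chosen so that the graded multiplicity $m_{A,w}\in\mathbb N[v^{\pm1}]$ of $P_A$ in $\chi(B_w)$ vanishes unless $c(w)\leq c(A)$, and lies in $v^{-a}(n_{A,w}+v\mathbb N[v])$ for $w\in c(A)$.
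\end{thm}

Thus \eqref{e:de} computes one coefficient of $m_{A,w}$ for $w\in c(A)$. For $A\in\OO_F$ with cell $c$, and for \emph{any} $w\in W$, put
\begin{equation}\label{e:mhat}
\widehat m_{A,w}=\sum_{E\vdash c}\frac{\overline{\widetilde\rho_E(A)}\,\theta_E(b_w)}{f_E}
=\sum_{d\in\mathcal D_c,\ z\in c}h_{w,d,z}\,n_{A,z}.
\end{equation}

\begin{thm}\label{t:main}
Let $W$ be any finite Coxeter group, and let $F$ be as above.\\
(i) The multiplicity formula
\[
m_{A,w}=\sum_{E\vdash c(A)}\frac{\overline{\widetilde\rho_E(A)}\,\theta_E(b_w)}{f_E}
\]
holds for all $A\in\OO_F$ and all $w\in W$ if and only if $\wp(F)\neq0$.\\
(ii) For every $F$ there are $d_{A,A'}\in\mathbb N[v^{\pm1}]$ such that, for all $w$,
\[
\widehat m_{A,w}=m_{A,w}+\sum_{c(A')<c(A)}d_{A,A'}\,m_{A',w}.
\]
In particular, the formula always holds for $w\in c(A)$, and it is always a coefficientwise upper bound.\\
(iii) The category of trace functors is semisimple if and only if $F$ is anisotropic.
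\end{thm}

We will prove both theorems for anisotropic $F$ in \S\ref{s:aniso}, and in general in \S\ref{s:proof}.

\begin{cor}
The multiplicity formula holds for $F=q\sigma$ with $q>0$, in particular for $F=1$. For a scalar $F=q$, it holds exactly when $q$ is not a root of the Poincar\'e polynomial of $W$. Whenever it holds, each $m_{A,w}$ is the character of a finite dimensional $\mathfrak{sl}_2$-module.
\end{cor}
The last assertion follows from \eqref{e:mhat}, since the $h_{w,d,z}$ have this property by Theorem~\ref{t:ew}(i).

\begin{rk}
Given a spherical structure on $\A_c$ and a bimodule trace on $\M_c$, the numbers $\widetilde\rho_E(A)/f_E$ are entries of the normalized crossed S-matrix \cite[\S4.3]{De}. Whether the S-matrices are the Fourier matrices of Lusztig and Malle in all non-crystallographic types is a separate question (see \cite{RT}), which we do not address. We also do not compute the $d_{A,A'}$ when $\wp(F)=0$.
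\end{rk}

\section{Truncation of trace functors}\label{s:trunc}
In this section $F$ is arbitrary. We fix a cell $c$, and objects and morphisms are taken in $\Sb/\Sb_{>c}$.

\subsection{A factorization lemma}
For $X,Y\in\A_c$, let $\iota:X\star Y\to XY$ be the canonical split inclusion, of degree $-a$. Every morphism of degree $-a$ from an object of $\A_c$ to $XY$ factors uniquely through $\iota$. The same holds in degree $-2a$ for a product of three objects and either iterate of $\iota$. This defines the associativity constraint of $\A_c$.

Let us also recall the unit constraint. For $z\in c$, the space $\Hom(B_z,R)$ lies in degrees $\geq a$. Its degree $a$ part in $\Sb$ is a line if $z\in\mathcal D_c$ and is zero otherwise (properties P1 and P5 of \cite{L3}). Generators of these lines give $\epsilon:\un\to R$, of degree $a$. For degree reasons, the evaluation $B_x^*B_x\to R$ is a sum of morphisms factoring through $\epsilon$. By the zigzag identity, $B_x\otimes\epsilon$ has a section, which has degree $-a$ and so factors through $\iota$. As $B_x\star\un$ is simple, $(B_x\otimes\epsilon)\iota$ is an isomorphism. These maps and their mirror images are the unit constraints. In particular, there are morphisms $\kappa_X:X\to X\un$ of degree $-a$ with $(X\otimes\epsilon)\kappa_X=\id$.

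\begin{lem}\label{l:fact}
Let $X\in\A_c$ and $U,U'\in\Sb$. Every homogeneous morphism $f:X\to UU'$ is a sum of composites
\[
X\xrightarrow{f_0}Y'\star Y\xrightarrow{\iota}Y'Y\xrightarrow{g\otimes g'}UU',
\]
where $Y',Y\in\A_c$ and $f_0$ has degree $0$.
\end{lem}
\begin{proof}
By adjunction, $f$ factors as $X\to U(U^*X)\xrightarrow{U\otimes f'}UU'$. Since $U^*X$ is a sum of shifts of objects of $\A_c$, we may assume that $U'=Y\in\A_c$. For fixed $U$ the degree of $f$ is then bounded below, and we use induction on it.

Let $Y^\vee$ be a dual of $Y$ in $\A_c$, with $\mathrm{ev}:Y\star Y^\vee\to\un$ and $\mathrm{coev}:\un\to Y^\vee\star Y$. Choose a retraction $r:YY^\vee\to Y\star Y^\vee$ of $\iota$, and put
\[
e=\epsilon\circ\mathrm{ev}\circ r:YY^\vee\to R,\qquad
k=(e\otimes Y)(Y\otimes\iota\,\mathrm{coev}):Y\un\to Y.
\]
The zigzag identity in $\A_c$ says that $k\kappa_Y=\id$. So $k-Y\otimes\epsilon$ vanishes on $\mathcal H^{-a}(Y\un)$, and it factors through the projections $Y\un\to\mathcal H^i(Y\un)$ with $i>-a$. These have degree $-i<a$.

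Now $f=(UY\otimes\epsilon)(f\otimes\un)\kappa_X$. Hence $f$ differs from $f_1=(U\otimes k)(f\otimes\un)\kappa_X$ by a sum of morphisms $(U\otimes g_i)f'_i$, where $f'_i:X\to U\mathcal H^i(Y\un)$ has degree $\deg f-a-i<\deg f$. The inductive hypothesis applies to these. Finally,
\[
f_1=(U\otimes e\otimes Y)(f\otimes Y^\vee Y)\circ(X\otimes\iota\,\mathrm{coev})\kappa_X.
\]
The morphism $(X\otimes\iota\,\mathrm{coev})\kappa_X:X\to XY^\vee Y$ has degree $-2a$, so it factors through $(X\star Y^\vee)\star Y$. Thus $f_1$ has the required form, with $Y'=X\star Y^\vee$, $g=(U\otimes e)(f\otimes Y^\vee)\iota$ and $g'=\id$.
\end{proof}

\subsection{Simple trace functors}
We call a trace functor $T$ \emph{admissible} if it kills $\Sb_{>c}$ and $T(X)^i=0$ for all $X\in\A_c$ and $i<-a$. Its \emph{truncation} is the functor $T^\circ(X)=T(X)^{-a}$ on $\A_c$. Then $\iota$ identifies $T^\circ(X\star Y)$ with $T(XY)^{-2a}$. If $T^\circ\neq0$, then $T(YF(X))\cong T(XY)\neq0$ for some $X,Y\in\A_c$. This forces $\sigma(c)\leq c$, and so $\sigma(c)=c$. In that case $\beta$ makes $T^\circ$ a trace functor on $\A_c$. Truncation is exact.

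\begin{lem}\label{l:trunc}
Let $T$ be admissible, with $T^\circ\neq0$.\\
(i) If $\tau\subset T^\circ$ is a trace subfunctor, then the subfunctor $T'$ of $T$ on $\Sb$ generated by $\tau$ is a trace subfunctor, and $T'^\circ=\tau$.\\
(ii) $T(X)^a\neq0$ for some $X\in\A_c$.
\end{lem}
\begin{proof}
(i) We have $T'^\circ=\tau$ because morphisms between objects of $\A_c$ have nonnegative degree. By Lemma~\ref{l:fact}, $T'(UU')$ is spanned by the vectors $T(g\otimes g')T(\iota)\nu$ with $\nu\in\tau(Y'\star Y)$. By naturality, $\beta$ takes them to the vectors $T(g'\otimes Fg)T(\iota)\beta\nu$, which span $T'(U'F(U))$.

(ii) Choose $X,Y\in\A_c$ with $T(XY)^{-2a}\neq0$. By Theorem~\ref{t:ew}(i), multiplication by $\rho^a$ between $X$ and $Y$ is injective on this space. Applying $\beta$, we see that left multiplication by $\rho^a$ is injective on $T(YF(X))^{-2a}=T(Y\star F(X))^{-a}$. It raises degrees by $2a$.
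\end{proof}

\begin{prop}\label{p:simple}
Let $T$ be a simple trace functor. There is a largest cell $c$ on which $T$ is nonzero, called its apex. After a unique shift, $T$ is admissible for $c$ and $T^\circ\cong\tau_A$ for some $A\in\OO_F$. Moreover, $A$ determines $T$.
\end{prop}
\begin{proof}
Take a maximal $c$ on which $T$ is nonzero, and shift $T$ so that it is admissible with $T^\circ\neq0$. By Lemma~\ref{l:trunc}(i), $T^\circ$ is simple and generates $T$ as a functor on $\Sb$. A morphism $B_x\to B_y$ with $x\in c$ factors through $B_yB_y^*B_x$, which lies in $\Sb_{>c}$ unless $c(y)\leq c$. So $c$ is the largest cell on which $T$ is nonzero.

Suppose that $T_1$ and $T_2$ are simple with $T_1^\circ\cong T_2^\circ$. The graph of this isomorphism generates a proper trace subfunctor of $T_1\oplus T_2$ which maps onto both summands. Hence $T_1\cong T_2$.
\end{proof}

From now on simple trace functors are normalized in this way. We write $T=T_A$ and $P_A=P_T$, so that $m_{A,w}=m_T(b_w)$ by \eqref{e:decomp}. For Theorem~\ref{t:class}, it remains to show that every $A$ occurs.

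\section{The anisotropic case}\label{s:aniso}
\subsection{Rouquier complexes}\label{s:rouq}
In the homotopy category of $\Sb$, consider the mutually inverse complexes $\Delta_s=[B_s\to R(1)]$ and $\nabla_s=[R(-1)\to B_s]$, with $B_s$ in degree $0$. Their products along a reduced word for $w$ give complexes $\Delta_w$ and $\nabla_w$, which depend only on $w$ up to homotopy \cite{Ro}. Both have the Bott--Samelson bimodule $Z_w$ of the word in degree $0$, and shorter Bott--Samelson bimodules in the other degrees. On both, right multiplication by $\lambda\in V$ is homotopic to left multiplication by $w\lambda$. By \cite{LW},
\begin{equation}\label{e:lw}
\Hom(\Delta_x,\nabla_y[i])=\begin{cases}R_x&\text{if $x=y$ and $i=0$,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where $R_x$ is $R$ with the right action twisted by $x$. In particular, $[\Delta_w]$ and $[\nabla_w]$ are dual bases of $H$.

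We call a complex \emph{$\Delta$-filtered} if it is an iterated extension of objects $\Delta_y(n)$, and similarly for $\nabla$. If $ys>y$, then $\Delta_yB_s$ is an extension of $\Delta_y(1)$ by $\Delta_{ys}$, and $\Delta_{ys}B_s\cong\Delta_yB_s(-1)$. Analogous statements hold on the left and for $\nabla$. So both classes are stable under multiplication by Bott--Samelson bimodules on either side.

\subsection{An orthogonality relation}
For the rest of \S\ref{s:aniso} we assume that $F$ is anisotropic. We extend complex conjugation to $\CC(v)$ by $\bar v=v^{-1}$. The filtration in the next proof is the cellular one used for traces in \cite{EL}. For root data, a similar vanishing of higher Hochschild homology is proved in \cite{Et}.

\begin{prop}\label{p:orth}
Let $x\in c$. As a functor on $\Sb$, $\Hom_\U(B_x,-)$ has a finite resolution by functors $\Hom(Y,-)$ with $Y\in\Sb_{\geq c}$. It is finite dimensional, with character $\sum_E\overline{\theta_E(b_x)}\,\theta_E$, where $E$ runs over the $\sigma$-stable representations of all cells.
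\end{prop}
\begin{proof}
The coend \eqref{e:coend} is the tensor product, over $\Sb\otimes\Sb^{\mathrm{op}}$, of the bimodules $D=\Hom(Z',Z)$ and $G=\Hom(ZX,UF(Z'))$ in the variables $Z,Z'$. Let $D_n\subset D$ be spanned by the morphisms which factor through some $B_y$ with $\ell(y)\leq n$. Composition through $Z_w$ gives surjections
\begin{equation}\label{e:cell}
\bigoplus_{\ell(w)=n}\Hom(\Delta_w,Z)\otimes_R\Hom(Z',\nabla_w)\longrightarrow D_n/D_{n-1},
\end{equation}
where $R$ acts by left multiplication. By \S\ref{s:rouq}, both factors are free over $R$, and each is the only cohomology of the corresponding Hom complex. Since $\sum_w(\Delta_w,Z)(Z',\nabla_w)=(Z',Z)$, the maps \eqref{e:cell} are isomorphisms.

Take the tensor product over $\CC$ of the two Hom complexes, and then the Koszul complex of the operators $\lambda\otimes1-1\otimes\lambda$, $\lambda\in V$. This is a finite projective resolution of the $w$-th summand of \eqref{e:cell}. Its tensor product with $G$ is a Koszul complex on the Hom complex from $\Delta_wX$ to $U\nabla_{\sigma(w)}$.

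Suppose that $X$ and $U$ are Bott--Samelson bimodules. Then this Hom complex has cohomology only in degree $0$. That cohomology $N_w$ is an $R$-bimodule filtered by shifts of the $R_y$, and on $R_y$ the Koszul operators act as multiplication by $\lambda-yFw^{-1}\lambda$. These elements span $V$, because $F$ is anisotropic. So the Koszul homology is concentrated in degree $0$, and its graded dimension is the graded rank $(\Delta_wX,U\nabla_{\sigma(w)})$ of $N_w$. By additivity the same holds for all $X$ and $U$.

It follows that $D$ has a finite projective resolution, and that this stays exact after tensoring with $G$. The resulting terms are sums of spaces $\Hom(YXF(Y')^*,U)$, which proves the first assertion. We also obtain
\[
\dim_v\Hom_\U(B_x,U)=\sum_w(\Delta_w,U\nabla_{\sigma(w)}B_{x^{-1}}).
\]
This is the trace of $h\mapsto[U]\sigma(h)b_{x^{-1}}$ on $H$. Decomposing $H$ into matrix algebras over $\CC(v)$, we find that it equals $\sum_E\theta_E([U])\tr(\sigma^{-1}b_{x^{-1}},\widetilde E)$. Let $*$ be the antilinear anti-involution with $b_x^*=b_{x^{-1}}$ and $\sigma^*=\sigma^{-1}$. Then $h\mapsto\overline{\tr(h^*,\widetilde E)}$ is an irreducible character of $H\rtimes\langle\sigma\rangle$ over $\CC(v)$. It agrees with the character of $\widetilde E$ at $v=1$, so the two are equal. Hence $\tr(\sigma^{-1}b_{x^{-1}},\widetilde E)=\overline{\theta_E(b_x)}$.
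\end{proof}

\begin{cor}\label{c:proj}
Let $T$ be simple with apex $c$.\\
(i) No nonzero subfunctor of $Q_T$ vanishes on $\Sb_{\geq c}$.\\
(ii) The character of $Q_T$ is a $\CC(v)$-linear combination of the $\theta_E$ with $E\vdash c'$, $c'\geq c$.
\end{cor}
\begin{proof}
A shift of $Q_T$ is a summand of $\Hom_\U(B_x,-)$ for some $x\in c$. So its minimal projective resolution, as a functor on $\Sb$, is finite with terms $\Hom(Y,-)$, $Y\in\Sb_{\geq c}$. Precomposition with $Y\otimes-$ and with $Y^*\otimes-$ are exact and biadjoint operations on functors. If $N$ vanishes on $\Sb_{\geq c}$, we therefore have
\[
\Ext^*(N,\Hom(Y,-))=\Ext^*(N(Y\otimes-),\Hom(R,-))=0.
\]
Hence $\Ext^*(N,Q_T)=0$, which gives (i). The resolution also shows that the character of $Q_T$ has the form $u\mapsto(1-v^2)^{-|S|}(1,yu)$, with $y$ in the span of $\Sb_{\geq c}$. This vanishes on the blocks $c'\not\geq c$, which gives (ii).
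\end{proof}

\subsection{Semisimplicity and the formula}
\begin{prop}\label{p:aniso}
Suppose that $F$ is anisotropic. Then every simple trace functor is projective, $T_A$ exists for every $A\in\OO_F$, and $m_{A,w}=\widehat m_{A,w}$ for all $w$.
\end{prop}
\begin{proof}
We first show, by descending induction on $c$, that a simple $T$ with apex $c$ is projective and that $m_T$ involves only the $\theta_E$ with $E\vdash c$. The simple functors with apex $>c$ are projective, and by duality also injective. So they are not composition factors of $Q_T$, and $Q_T$ kills $\Sb_{>c}$. By Corollary~\ref{c:proj}(ii), the character of $Q_T$ then involves only $E\vdash c$. Comparing these components in \eqref{e:decomp} and Proposition~\ref{p:orth}, we get
\begin{equation}\label{e:orth}
\sum_{T\text{ with apex }c}\overline{m_T(b_x)}\,m_{Q_T}(b_y)=\sum_{E\vdash c}\overline{\theta_E(b_x)}\,\theta_E(b_y)\qquad(x,y\in c).
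\end{equation}
The right side has degrees in $[-2a,2a]$, and there is no cancellation on the left. By Lemma~\ref{l:trunc}(ii), each of $v^{-a}$ and $v^a$ occurs in $m_T(b_x)$ for some $x\in c$. Hence the values of $Q_T$ on $\A_c$ lie in degrees $[-a,a]$. In particular, $Q_T$ is admissible.

The surjection $Q_T^\circ\to T^\circ$ splits. The image of a splitting generates a trace subfunctor which maps onto $T$, and is therefore all of $Q_T$. By Lemma~\ref{l:trunc}(i), $Q_T^\circ=T^\circ$. So the values on $\A_c$ of $N=\ker(Q_T\to T)$ lie in degrees $(-a,a]$. Lemma~\ref{l:trunc}(ii), applied to a shift of $N$, shows that these values vanish. By Corollary~\ref{c:proj}(i) we get $N=0$, which completes the induction.

Write $m_T=\sum_{E\vdash c}\mu_{T,E}\theta_E$ with $\mu_{T,E}\in\CC(v)$. As in Lusztig's work \cite{L0,L1}, orthogonality will force these coefficients to be constant. The rows of the matrix $(\tch_E(j_z))_{E,z}$ are linearly independent, and this matrix is the value of $(v^{\pm a}\theta_E(b_z))$ at $v^{\pm1}=0$. So $\mu_{T,E}$ is regular at $0$ and at $\infty$. It is regular at all $v\in\CC^\times$ with $|v|\neq1$, where the $\theta_E$ stay linearly independent. Finally, \eqref{e:orth} with $Q_T=T$ gives $\sum_T\overline{\mu_{T,E}}\,\mu_{T,E}=1$, so $\mu_{T,E}$ is bounded on the unit circle. Thus it is constant. For $T=T_A$, the coefficients of $v^{-a}$ give $n_{A,z}=\sum_E\mu_{T,E}\tch_E(j_z)$. By \eqref{e:de}, we conclude that $\mu_{T,E}=\overline{\widetilde\rho_E(A)}/f_E$.

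It remains to show that every $A$ occurs. For $x\in c$, the coefficient of $v^{-2a}$ in \eqref{e:orth} shows that the sum of $n_{A,x}^2$ over the $A$ which occur is $\sum_E|\tch_E(j_x)|^2$. The sum over all $A$ is the dimension of the endomorphism algebra of $B_x$ in the twisted trace of $\A_c$, namely $\sum_{z\in c}\dim\Hom(B_z\star B_x,B_x\star B_{\sigma(z)})$. This is the trace of $j\mapsto j_x\sigma(j)j_{x^{-1}}$ on $J_c$, which is again $\sum_E|\tch_E(j_x)|^2$. Since each $A$ has some $n_{A,x}\neq0$, none is missing.
\end{proof}

\begin{rk}\label{r:field}
Sections \ref{s:trunc} and \ref{s:aniso} remain valid when $\Sb$ and $F$ are taken over an algebraically closed extension of $\CC$, since complex conjugation was only applied to characters.
\end{rk}

\section{Harish-Chandra induction of trace functors}
The case $F=1$ is not anisotropic, and for it we need a version of Harish-Chandra theory. In this section $F$ is arbitrary and $I\subset S$ is $\sigma$-stable. Let $\Sb_I\subset\Sb$ be generated by the $B_s$ with $s\in I$, and let $\U_I$ be its twisted trace. The category $\Sb_I$ is obtained from the Soergel bimodules of $W_I$ by extending scalars to $\CC[\h^{W_I}]$, so the two have the same simple trace functors. Restriction $\Res$ of trace functors to $\Sb_I$ has the left adjoint
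\[
(\Ind T)(U)=\Hom_\U(-,U)\otimes_{\U_I}T.
\]
Let $W^I$ be the set of minimal representatives of $W/W_I$. Recall Deodhar's lemma: for $s\in S$ and $y\in W^I$, either $sy\in W^I$, or $sy=ys'$ with $s'\in I$.

\subsection{Generators of an induced functor}
\begin{lem}\label{l:rep}
For $U\in\Sb$ and $w,y\in W^I$, the functor $X\mapsto\Hom(\Delta_wX,U\nabla_y)$ on $\Sb_I$ is represented by an object $U_{w,y}\in\Sb_I$. Moreover, $[U][\nabla_y]=\sum_{w\in W^I}[\nabla_w][U_{w,y}]$.
\end{lem}
\begin{proof}
Let $X,Y\in\Sb_I$. By \S\ref{s:rouq}, $\Hom(\Delta_wX,\nabla_zY[i])=0$ for all $i$ if $z\notin wW_I$. The cone of $\Delta_w\to Z_w\to\nabla_w$ is built from shifts of $\nabla_z$ with $\ell(z)<\ell(w)$, and such $z$ are not in $wW_I$. As $\Delta_w$ is invertible, we get $\Hom(\Delta_wX,\nabla_wY[i])=\Hom(X,Y[i])$, naturally in $X$.

Extensions of representable functors split, and the statement is additive in $U$. So it suffices to show that, for a Bott--Samelson bimodule $U$, the complex $U\nabla_y$ is an iterated extension of objects $\nabla_wY$ with $w\in W^I$ and $Y\in\Sb_I$. We may take $U=B_s$. If $sy\in W^I$, this follows from \S\ref{s:rouq}. If $sy=ys'$, then $\nabla_y^{-1}B_s\nabla_y$ is a nonsplit extension of $\nabla_{s'}$ by $R(-1)$. The space of such extensions is one dimensional, so $B_s\nabla_y\cong\nabla_yB_{s'}$.
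\end{proof}

\begin{lem}\label{l:span}
For a trace functor $T$ on $\Sb_I$, the space $(\Ind T)(U)$ has a finite filtration whose associated graded is a quotient of $\bigoplus_{w\in W^I}T(U_{w,\sigma(w)})$, naturally in $T$.
\end{lem}
\begin{proof}
Let $\Phi_n$ be spanned by the vectors $[Z,f]\otimes\nu$ in which $Z$ is a sum of shifts of $B_x$ with $\ell(x)\leq n$. Each $B_x$ is a summand of $Z_wZ'$, where $w\in W^I$ represents $xW_I$ and $Z'\in\Sb_I$. A morphism $[Z_wZ',f]:X\to U$ is the composite of a morphism $X\to Z'XF(Z')^*$ of $\U_I$ and a morphism of the form $[Z_w,f']$. Hence $\Phi_n/\Phi_{n-1}$ is spanned by the $[Z_w,f]\otimes\nu$ with $w\in W^I$ of length $n$.

If $f:Z_wX\to UF(Z_w)$ is null-homotopic as a map $\Delta_wX\to UF(\nabla_w)$, then the coend relation replaces $Z_w$ by shorter Bott--Samelson bimodules. So, modulo $\Phi_{n-1}$, the vector depends only on the class of $f$ in $\Hom(X,U_{w,\sigma(w)})$. It is balanced with respect to morphisms of $\Sb_I$, and Yoneda's lemma finishes the proof.
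\end{proof}

\subsection{Induction from cuspidal functors}
A trace functor $T$ on $\Sb_I$ is \emph{cuspidal} if it vanishes on $\Sb_{I'}$ for all $\sigma$-stable $I'\subsetneq I$. At $v=1$, its character becomes a function $\psi_T$ on $W_I$ which is invariant under $\sigma$-conjugation. Suppose that $y\sigma$, with $y\in W_I$, fixes a nonzero real vector in the span $V_I$ of the roots of $I$. Moving this vector to the dominant chamber, we see that $y$ is $\sigma$-conjugate into some $W_{I'}$ as above. So for cuspidal $T$,
\begin{equation}\label{e:ell}
\psi_T(y)\neq0\ \Longrightarrow\ y\sigma\text{ has no nonzero fixed vector in }V_I.
\end{equation}

\begin{prop}\label{p:hc}
Suppose that the pointwise stabilizer in $W$ of $\z=(\h^{W_I})^F$ is $W_I$. Let $T$ be a simple cuspidal trace functor on $\Sb_I$ whose character is a $\CC$-linear combination of twisted characters of the Hecke algebra of $W_I$. Then $\Ind T$ is semisimple.
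\end{prop}
\begin{proof}
Put $\Lambda=\CC[\z]$. Then $T\otimes\Lambda$ is a trace functor on $\Sb_I$, with $\CC[\h^{W_I}]$ acting through $\Lambda$. Let $M=\Ind(T\otimes\Lambda)$. For $\xi\in\z$, we write $T_\xi$ and $M_\xi=\Ind T_\xi$ for the fibers, which are ungraded trace functors. Each $T_\xi$ is simple, and $M_0=\Ind T$. We will study a general fiber and then pass to $\xi=0$.

\emph{Step 1: a pairing.} For $Z\in\Sb$, let $\pi Z\subset Z$ be the sub-bimodule on which the two actions of $R^{W_I}$ agree. Since $\pi Z=\Hom(R\otimes_{R^{W_I}}R,Z)$, Lemma~\ref{l:rep} gives $\pi Z=Z_{e,e}\in\Sb_I$. The functor $\pi$ commutes with $F$, and with tensoring by objects of $\Sb_I$ on either side. So $[Z,f]\mapsto[\pi Z,\pi f]$ defines maps
\[
\pi:\Hom_\U(X,X')\to\Hom_{\U_I}(X,X')\qquad(X,X'\in\Sb_I),
\]
which preserve identities and commute with composition by morphisms of $\U_I$. Put $M'(U)=(T^*\otimes\Lambda)\otimes_{\U_I}\Hom_\U(U,-)$. We obtain a $\Lambda$-bilinear pairing of degree $0$,
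\begin{equation}\label{e:pair}
M'(U)\times M(U)\to\Lambda,\qquad
\langle\nu'\otimes\alpha',\alpha\otimes\nu\rangle=\nu'\bigl(\pi(\alpha'\alpha)\nu\bigr).
\end{equation}
It extends the pairing of $T^*$ with $T$, so its kernel in each $M_\xi$ is a proper trace subfunctor.

By Lemma~\ref{l:span}, the $\Lambda$-module $M(B_x)$ has homogeneous generators whose degrees are counted by
\[
p_x(v)=\sum_{w\in W^I}m_T\bigl([(B_x)_{w,\sigma(w)}]\bigr).
\]
By Lemma~\ref{l:rep} and the hypothesis on $T$, this is a $\CC$-linear combination of traces of $b_x\sigma$ on induced modules, hence of the $\theta_E(b_x)$. So $p_x(v)=p_x(v^{-1})$, and the degrees of the generators add up to $0$. The functor $(T\circ\DD)^*$ has the same character as $T$. Applying $\DD$, we therefore get generators of $M'(B_x)$ in the same degrees. The determinant of \eqref{e:pair} on these two sets of generators is homogeneous of degree $0$, and so is a constant.

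\emph{Step 2: a general fiber.} Let $\xi\in\z$ have stabilizer $W_I$. Such points are dense in $\z$. Complete $R^W$ at the image of $\xi$, and let $\widehat\Sb$ consist of the summands of the completed Soergel bimodules. Its unit decomposes as $\bigoplus_{\eta\in W\xi}1_\eta$. The completion of $R^W$ equals that of $R^{W_I}$ at $\xi$. The functor $T_\xi$ extends to the category $\widehat\Sb_I$ of summands of the $1_\xi X$, $X\in\Sb_I$.

For $w\in W^I$, consider the invertible $(1_{w\xi},1_\xi)$-bimodule $\Theta_w=R_w1_\xi$. We have $F(\Theta_w)=\Theta_{\sigma(w)}$, and
\[
B_s\Theta_w\cong\Theta_w\oplus\Theta_{sw}\ \text{ if }sw\in W^I,\qquad
B_s\Theta_w\cong\Theta_wB_{s'}\ \text{ if }sw=ws'.
\]
It follows that the $\Theta_w$ and their duals $\Theta_w^{-1}$ lie in $\widehat\Sb$, and that $U\mapsto(\Theta_w^{-1}U\Theta_y)_{w,y}$ identifies $\widehat\Sb$ with the category of $W^I\times W^I$ matrices over $\widehat\Sb_I$. The matrix trace
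\[
N(U)=\bigoplus_{w\in W^I}T_\xi(\Theta_w^{-1}U\Theta_{\sigma(w)})
\]
is a trace functor. It is simple, because $\beta$ recovers any trace subfunctor from its restriction to $\widehat\Sb_I$ by the same formula. Extend $\psi_T$ by zero to $W$. The isomorphisms above show that the $w$-th summand $N(1_{w\xi}U)$ has dimension $\psi_T(w^{-1}[U]\sigma(w))$, with $[U]$ taken at $v=1$. Thus $\dim N(B_x)=p_x(1)$.

The inclusion $T_\xi\subset\Res N$ gives a surjection $M_\xi\to N$. It is an isomorphism, because $\dim M_\xi(B_x)\leq p_x(1)$. So $M_\xi$ is simple, and \eqref{e:pair} has no kernel on it. The constant determinant of Step~1 is therefore nonzero. We conclude that each $M(U)$ is free over $\Lambda$, and that \eqref{e:pair} has no kernel on $M_0$.

\emph{Step 3: a trace identity.} We claim that
\begin{equation}\label{e:trid}
\tr(\alpha,M_0(X))=\tr(\pi(\alpha),M_0(X))\qquad\text{for }X\in\Sb_I,\ \alpha\in\End_\U(X).
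\end{equation}
By freeness it suffices to prove this for $M_\xi=N$, with $\xi$ as in Step~2. Suppose that $N(1_\eta X)\neq0$, where $\eta=w\xi$. Then $\psi_T(w^{-1}y\sigma(w))\neq0$ for some $y\in W_I$. By \eqref{e:ell}, the fixed space of $w^{-1}y\sigma w$ in $\h$ is $\z'=(\h^{W_I})^\sigma$. The fixed space $w\z'$ of $y\sigma$ contains $\z'$, so $w\z'=\z'$. Hence $w$ normalizes the pointwise stabilizer $W_I$ of $\z'$, and $\eta$ has stabilizer $W_I$.

It follows that $R^W$ and $R^{W_I}$ have the same completion at $\eta$, and so $1_\eta Z1_\eta=1_\eta\pi(Z)1_\eta$ for all $Z$. Let $e_\eta$ be the projection of $X$ onto $1_\eta X$. For $\alpha=[Z,f]$, the morphism $e_\eta\alpha e_\eta$ involves only the summand $1_\eta Z1_\eta$ of $Z$. Therefore $e_\eta\alpha e_\eta=e_\eta\pi(\alpha)e_\eta$. Summing the traces over $\eta$ proves the claim.

\emph{Step 4: semisimplicity.} Let $\mathfrak r$ be the ideal of morphisms of $\U$ which act by zero on all composition factors of $M_0$. Let $\alpha:X\to X'$ lie in $\mathfrak r$, with $X,X'\in\Sb_I$. For every $\gamma:X'\to X$ in $\U_I$, the identity \eqref{e:trid} gives
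\[
\tr(\gamma\pi(\alpha),M_0(X))=\tr(\gamma\alpha,M_0(X))=0.
\]
By the density theorem, $\pi(\alpha)$ acts by zero on every composition factor of $\Res M_0$, and in particular on $T$. By \eqref{e:pair}, $\mathfrak rM_0$ then lies in the kernel of the pairing, which is zero. So $M_0$ is semisimple.
\end{proof}

\section{Proof of the multiplicity formula}\label{s:proof}
\subsection{Specialization from a generic twist}\label{s:spec}
We now prove Theorems~\ref{t:class} and~\ref{t:main}(ii) for arbitrary $F$, using a generic parameter as in \cite{Et}. Let $\KK$ be an algebraic closure of $\CC((t-1))$. The twist $tF$ is anisotropic. So Proposition~\ref{p:aniso} and Remark~\ref{r:field} give simple trace functors $T_A^\KK$ for $tF$.

Let $\mathfrak o$ be the ring of integers of a finite extension of $\CC((t-1))$ over which these functors, and their analogues for all $\sigma$-stable $I\subset S$, are defined. The coend \eqref{e:coend} for $tF$ is defined over $\mathfrak o$. It is finitely generated in each degree and commutes with base change. Hence $T_A^\KK$ has graded $\mathfrak o$-lattices. The reduction $\widehat T_A$ of such a lattice is a trace functor for $F$, and its composition factors do not depend on the lattice.

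Multiplication by $t^{i/2}$ in degree $i$ identifies the bimodules $F(X)$ and $(tF)(X)$. This is compatible with tensor products and with morphisms of degree $0$, and it commutes with $\iota$ up to a fixed power of $t^{1/2}$. After rescaling, it gives a monoidal isomorphism over $\mathfrak o$ between the autoequivalences $F$ and $tF$ of $\A_c$. Thus $\OO_{tF}=\OO_F$. Moreover, the truncation of our lattice is a lattice in $\tau_A\otimes\KK$, so $\widehat T_A^\circ\cong\tau_A$.

Put $c=c(A)$. We have $\dim_v\widehat T_A(B_w)=\widehat m_{A,w}$. So all composition factors of $\widehat T_A$ have apex $\leq c$, and their values on $\A_c$ lie in degrees $[-a,a]$. By Lemma~\ref{l:trunc}(ii), those with apex $c$ have nonzero truncation. Since truncation is exact, there is exactly one of them, and its truncation is $\tau_A$. So $T_A$ exists, which together with Proposition~\ref{p:simple} proves Theorem~\ref{t:class}. Theorem~\ref{t:main}(ii) follows, with $d_{A,A'}$ the graded multiplicity of $T_{A'}$ in $\widehat T_A$. We also see that
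\begin{equation}\label{e:crit}
m_{A,w}=\widehat m_{A,w}\text{ for all }w\quad\Longleftrightarrow\quad\widehat T_A\text{ is simple.}
\end{equation}

\subsection{Necessity of the conditions}
Consider the trace functor $T'(U)=U/\langle\lambda u-uF(\lambda):\lambda\in V,\ u\in U\rangle$, with $\beta(x\otimes y)=y\otimes F(x)$. Up to shift, $B_{w_0}=R\otimes_{R^W}R$. The map $p\otimes p'\mapsto F(p)p'$ identifies $T'(B_{w_0})$ with $R/(Fp-p:p\in R^W)$. If some $wF$ fixes a nonzero $\xi\in\h$, then evaluation at $\xi$ shows that $R^W_+$ acts nontrivially on $T'$. So $T'$ is not semisimple. With Proposition~\ref{p:aniso}, this proves Theorem~\ref{t:main}(iii).

Now suppose that $\wp(F)=0$. Let $A$ be the unique element of $\OO_F$ with cell $\{w_0\}$, so that $\widehat m_{A,e}=1$. By Lemma~\ref{l:trunc}(i), $T_A$ is, up to shift, a quotient of the functor $U\mapsto\Hom(R\otimes_{R^W}R,U)=U$ on $\Sb$. The naturality of $\beta_{R,U}=\id$ shows that it is even a quotient of $T'/R^W_+T'$, whose value on $B_{w_0}$ is the coinvariant algebra $C$.

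The $R$-module $\Hom(R,B_{w_0})$ is generated by $1\mapsto\sum_ip_i\otimes p_i'$, where $(p_i)$ and $(p_i')$ are dual homogeneous bases of $R$ over $R^W$. The image $\sum_iF(p_i)p_i'$ lies in the top degree of $C$, and its Frobenius trace is $\tr(F,C)=\wp(F)=0$. So $T_A$ kills every morphism from $R$ to a sum of shifts of $B_{w_0}$. By \eqref{e:action}, the trace subfunctor generated by $T_A(R)$ vanishes on $B_{w_0}$, and so it is zero. Thus $m_{A,e}=0\neq\widehat m_{A,e}$.

\subsection{Completion of the proof}
For $\sigma$-stable $I$, the decomposition $W=W^IW_I$ shows that $\wp(F|_{V_I})$ is a factor of $\wp(F)$. So the condition $\wp(F)\neq0$ passes to $W_I$.

\begin{lem}\label{l:cases}
Suppose that $\wp(F)\neq0$ and that $\sigma$ is transitive on the components of $S$. Then either $F$ is anisotropic, or the pointwise stabilizer of $(\h^{W_I})^F$ is $W_I$ for every $\sigma$-stable $I$.
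\end{lem}
\begin{proof}
The map $F$ is semisimple, so $R^W$ has homogeneous generators which are eigenvectors. If $\h^F=0$, then by \eqref{e:molien} none of their eigenvalues is $1$. So $F$ fixes only the origin of $\h/W$, and it is anisotropic.

Let $\h^F\neq0$. If there are $k$ components, we may replace $F$ by the restriction of $F^k$ to one of them. This preserves $\wp(F)$, and projection to that component identifies the fixed spaces. So we may assume that $W$ is irreducible and $F=q\sigma$. The case $q=1$ is clear. Otherwise $q$ and $\sigma$ have the same order, which is $2$ or $3$. In the second case $W$ has type $D_4$, and $\wp(F)=(1+q)(1+q^3)(1+q^4+q^8)=0$.

So let $q=-1$. A fixed node of $\sigma$ would give the factor $1+q$ of $\wp(F)$, and an orbit $\{s,s'\}$ gives the factor $1+q^{m_{ss'}}$. This leaves only the types $I_2(2m)$ and $F_4$. Let $I\neq S$. A root which vanishes on $(\h^{W_I})^F$ has equal coefficients at $\alpha_s$ and $\alpha_{\sigma(s)}$ for all $s\notin I$. In type $I_2(2m)$ there is no such root, since $\sigma$ exchanges the two orbits of roots. In type $F_4$, one of the two coefficients lies in $\mathbb Z$ and the other in $\sqrt2\,\mathbb Z$. So both vanish, and the root lies in $V_I$.
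\end{proof}

Assume that $\wp(F)\neq0$. By \eqref{e:crit}, it remains to prove that every $\widehat T_A$ is simple. We use induction on $|S|$, the case $S=\emptyset$ being trivial. If $S$ is a disjoint union of two nonempty commuting $\sigma$-stable subsets, then the algebra of \S\ref{s:trace} is a tensor product. Its simple modules over $\CC$ and over $\KK$ are then tensor products of simple modules, and we are done by induction. In view of Proposition~\ref{p:aniso}, we may therefore assume the second alternative of Lemma~\ref{l:cases}.

\emph{Suppose first that $T_A^\KK$ is not cuspidal.} Choose a minimal $\sigma$-stable $I\subsetneq S$ such that $T_A^\KK$ is nonzero on $\Sb_I$. Some composition factor $T_1$ of $\widehat T_A$ is nonzero on $\Sb_I$. Lift the projective cover of $T_1$ to $\mathfrak o$, and take its image under a nonzero homogeneous map to $T_A^\KK$. This is a lattice, so we may assume that $\widehat T_A$ has simple head $T_1$.

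We claim that $\Res\widehat T_A$ is semisimple. Let $\Gamma$ be the algebra $\End_{\U_I}(\bigoplus_{x\in W_I}B_x)$ for $tF$, over $\mathfrak o$. Over $\KK$, the central elements $\lambda\in V^{W_I}$ vanish in it, because $\lambda=tF(\lambda)$. So $\Gamma\otimes\KK$ is semisimple, by Proposition~\ref{p:aniso} for $W_I$. Therefore $\Gamma$ acts on every lattice through its image in $\prod_i\End_{\mathfrak o}L_i$, where the $L_i$ are lattices in the simple modules. By induction, the reductions of the $L_i$ are simple and pairwise non-isomorphic. By the density theorem and Nakayama's lemma, the image is the whole product. This proves the claim.

Some simple summand $T$ of $\Res\widehat T_A$ has nonzero image in the head $T_1$. So the map $\Ind T\to\widehat T_A$ is surjective. By the minimality of $I$, the functor $T$ is cuspidal. By induction, after a shift its character is given by \eqref{e:mhat} for $W_I$. Proposition~\ref{p:hc} now shows that $\widehat T_A$ is semisimple. Since its head is simple, it is simple.

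\emph{Suppose now that $T_A^\KK$ is cuspidal.} Here we use a shadow of Alvis--Curtis duality. At $v=1$, the character of $T_A^\KK$ is a nonzero function $\psi$ on $W$, which is a combination of twisted characters of representations in the cell $c(A)$. By \eqref{e:ell}, we have $\det(w\sigma)=(-1)^{|S|}$ on its support, so $\mathrm{sgn}\cdot\psi=\pm\psi$. Tensoring with the sign character takes the representations in a cell $c$ to those in $cw_0$, and the map $c\mapsto cw_0$ reverses the order on cells \cite[Ch.~11 and~21]{L3}. It follows that $c(A)=c(A)w_0$.

Suppose that a shift of $T_{A'}$, with $c(A')<c(A)$, is a composition factor of $\widehat T_A$. Then $T_{A'}$ is cuspidal. So is $T_{A'}^\KK$, since otherwise the previous case would show that the two have the same character. Hence $c(A')=c(A')w_0$, and
\[
c(A')=c(A')w_0>c(A)w_0=c(A).
\]
This is a contradiction, so $\widehat T_A$ is simple. The proof of Theorem~\ref{t:main} is complete.\qed

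\begin{thebibliography}{MMMTZ}
\bibitem[BPW]{BPW} A.~Beliakova, K.~Putyra, S.~Wehrli, \emph{Quantum link homology via trace functor I}, Invent. Math. 215 (2019).
\bibitem[BN]{BN} D.~Ben-Zvi, D.~Nadler, \emph{The character theory of a complex group}, arXiv:0904.1247.
\bibitem[BFO]{BFO} R.~Bezrukavnikov, M.~Finkelberg, V.~Ostrik, \emph{Character D-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. 188 (2012).
\bibitem[De]{De} T.~Deshpande, \emph{On centers of bimodule categories and induction-restriction functors}, arXiv:1611.04486.
\bibitem[EL]{EL} B.~Elias, A.~Lauda, \emph{Trace decategorification of the Hecke category}, arXiv:1504.05267.
\bibitem[EW1]{EW1} B.~Elias, G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. 180 (2014).
\bibitem[EW2]{EW2} B.~Elias, G.~Williamson, \emph{Relative hard Lefschetz for Soergel bimodules}, arXiv:1607.03271.
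\bibitem[Et]{Et} A.~Eteve, \emph{Generic unipotent representations of finite reductive groups}, arXiv:2611.16014.
\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).
\bibitem[GP]{GP} M.~Geck, G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem[GHW]{GHW} E.~Gorsky, M.~Hogancamp, P.~Wedrich, \emph{Derived traces of Soergel categories}, arXiv:2002.06110.
\bibitem[HL]{HL} Q.~P.~Ho, P.~Li, \emph{Graded character sheaves, HOMFLY-PT homology, and Hilbert schemes of points on $\mathbb C^2$}, arXiv:2305.01306.
\bibitem[LW]{LW} N.~Libedinsky, G.~Williamson, \emph{Standard objects in 2-braid groups}, Proc. London Math. Soc. 109 (2014).
\bibitem[L0]{L0} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Studies 107, 1984.
\bibitem[L1]{L1} G.~Lusztig, \emph{Character sheaves I--V}, Adv. Math. (1985--1986).
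\bibitem[L2]{L2} G.~Lusztig, \emph{Truncated convolution of character sheaves}, Bull. Inst. Math. Acad. Sin. 10 (2015); \emph{Unipotent representations as a categorical centre}, Represent. Theory 19 (2015).
\bibitem[L3]{L3} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, revised version, arXiv:math/0208154v2.
\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang, \emph{Simple transitive 2-representations of Soergel bimodules for finite Coxeter types}, arXiv:1906.11468.
\bibitem[Re]{Re} W.~Reeves, \emph{Unipotent representations and the categorical trace of Frobenius}, arXiv:2609.39721.
\bibitem[RT]{RT} L.~Rogel, U.~Thiel, \emph{The center of the asymptotic Hecke category and unipotent character sheaves}, arXiv:2307.07276.
\bibitem[Ro]{Ro} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. 406 (2006).
\bibitem[So]{So} W.~Soergel, \emph{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007).
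\end{thebibliography}
\end{document}
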